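\documentclass{amsart}
\usepackage{amsmath,amssymb}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{stp}[thm]{Setup}
\newtheorem{exa}[thm]{Example}
\newtheorem{ipg}[thm]{}
\numberwithin{equation}{thm}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\sfA}{\mathsf{A}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\sfV}{\mathsf{V}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mfq}{\mathfrak{q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hb}{\bar h}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\chr}{char}

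\begin{document}

\title[Generic artinian rings]{Generic artinian rings of arbitrary\\
embedding dimension and type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a generic graded artinian quotient, with prescribed socle
degrees, of a polynomial ring $Q$ in $e\ge4$ variables over an infinite
field $\kk$. We determine all graded Betti numbers of $R$ once the top
socle degree exceeds a bound that depends neither on the type nor on
the other socle degrees. Apart from one exception forced by parity,
they are the smallest numbers allowed by the Hilbert function. For
level algebras of type at least $2$ this proves Boij's conjecture in
large socle degree.

In the same range $\Tor^Q(R,\kk)$ is a trivial extension of a Poincar\'e
duality algebra. We give an exact numerical criterion for $R$ to be
Golod and a closed formula for the Poincar\'e series of $\kk$ over $R$.
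\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\noindent
A quotient $R$ of a regular local ring $Q$ with residue field $\kk$
carries a finite dimensional graded algebra $\sfA=\Tor^Q(R,\kk)$. For
Gorenstein rings this algebra has Poincar\'e duality \cite{AG}, while
for Golod rings all products of elements of positive degree vanish.
Christensen and Veliche \cite{CV} asked where a typical ring lies
between these extremes. They studied generic graded artinian rings of
embedding dimension $3$ and type $2$. In socle degree at least $5$ they
found that $\sfA$ is a trivial extension $\sfP\ltimes\sfV$ of a
Poincar\'e duality algebra by a graded vector space, and that $\sfP$
shrinks as the two socle degrees approach each other, until the ring
becomes Golod. Their arguments use the classification of Tor algebras
in embedding dimension $3$ \cite{AKM,Wey}, and they leave the question:
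\begin{center}\it
What does a generic artinian ring look like when\\
neither its embedding dimension nor its type is restricted?
\end{center}

The first obstacle is to find the dimension of $\sfA$. The Hilbert
function of a generic ring is known from work of Iarrobino \cite{Iar}
and of Fr\"oberg and Laksov \cite{FL}, but it only determines certain
differences of Betti numbers. Boij \cite[Conj.~3.13]{Boij} conjectured
the generic Betti numbers of level algebras; the essential prediction is
the absence of \emph{ghost terms}, that is, of equal summands in
consecutive modules of the minimal free resolution. Published results
mostly concern type $1$. There the case of even socle degree is
classical, Migliore and Mir\'o-Roig \cite{MMR} settled large odd socle
degree in even embedding dimension, and the degrees of the generators
are found in \cite{BDDR}; see also the introduction of \cite{MMN}. The
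problem is an artinian counterpart of the Minimal Resolution Conjecture
for points, which fails in general \cite{EPSW} but holds for many points
by a theorem of Hirschowitz and Simpson \cite{HS}.

We answer the question in large socle degree. Let $R$ be generic of
embedding dimension $e=n+1$, let $t$ be the initial degree of its
defining ideal, and let $s=s_1\ge\dots\ge s_c$ be those of its socle
degrees that are at least $t$; one has $s\le 2t-1$. For $0\le i\le n$ set
\[
u_i(d)=\frac{d}{d+i}\binom ni\binom{d+n}{n}\qquad\text{and}\qquad
b_i=u_i(t)-\sum_{l=1}^c u_{n-i}(s_l-t+1)\,.
\]
Up to two explicit parity exceptions, Theorem~\ref{main} reads:
\begin{quote}\it
Fix $\kk$ and $e\ge4$. If $t$ is large, then for every choice of $c$ and
$s_1,\dots,s_c$ the following hold.
\begin{itemize}
\item[--] One has $\beta_{i+1,i+t}(R)=\max\{b_i,0\}$ and
$\beta_{i,i+t}(R)=\max\{-b_i,0\}$, and this determines the Betti table.
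\item[--] One has $\sfA=\sfP\ltimes\sfV$. The ring $R$ is Golod for
$s\le2t-3$ and not Golod for $s=2t-1$. For $s=2t-2$ it is Golod if and
only if $b_{\lceil e/2\rceil-1}\le0$.
\item[--] The Poincar\'e series of $\kk$ over $R$ is an explicit rational
function.
\end{itemize}
\end{quote}
The characteristic is arbitrary, and the type may grow with $t$. The
Golod property for $s\le 2t-3$ goes back to L\"ofwall \cite{Lof}.
Rationality of Poincar\'e series, with formulas in terms of the Betti
numbers over $Q$, was proved by Rossi and \c{S}ega \cite{RS} in type $1$
and by Kustin, \c{S}ega, and Vraciu \cite{KSV} for odd $s$, under mild
assumptions. For even $s$ a new phenomenon appears: the nonzero products
may all lie in the middle of $\sfA$; see Example~\ref{four}.

We do not estimate the bound on $t$. The dimension of $\sfP$ is found
exactly for odd $s$, but for even $s$ it is in some cases only found up
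to an error that depends on $e$ alone.
\[
\ast\ \ast\ \ast
\]
In Section~1 the Betti numbers are expressed through the ranks of
bilinear forms on Koszul cycles; in type $1$ these are Young flattenings
in the sense of Landsberg and Ottaviani \cite{LO}. Section~2 contains
stability estimates. In Section~3 we show that the forms fall short of
maximal rank by at most a constant, and that their kernels are in
general position in a strong sense. The exchange argument used there is
adapted from the stationarity lemma of Blomenhofer and Casarotti
\cite{BC}, which builds on work of \AA dlandsvik and of Nenashev. The
remaining defect is removed in Section~4 by a second order degeneration
along a rational normal curve. Section~5 treats products, the main
theorem is assembled in Section~6, and Section~7 illustrates it.

\section{Generic artinian rings and Koszul cycles}

\begin{stp}\label{setup}
Let $\kk$ be an infinite field, $Q$ a standard graded polynomial ring
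over $\kk$ in $e=n+1\ge4$ variables, and $\mfq$ its irrelevant ideal. Set
$h(d)=\dim Q_d$ and $\hb(d)=h(d)-h(d-1)$. Fix integers $c\ge1$ and
$s=s_1\ge\dots\ge s_c\ge t\ge2$ with
\[
\textstyle\sum_l h(s_l-t)<h(t)\,,
\]
and set $a_l=s_l-t+1$; one has $1\le a_l\le t$. For $F=(F_1,\dots,F_c)$
in $\FF=\bigoplus_l Q_{s_l}^*$ let $I_F$ be the largest homogeneous ideal
contained in $\mfq^t$ whose component of degree $s_l$ is killed by $F_l$
for every $l$. Set $R=Q/I_F$.
\end{stp}

By Macaulay duality, every graded artinian quotient of $Q$ with initial
degree $t$, whose socle degrees from $t$ onward are $s_1,\dots,s_c$, has
this form. For general $F$ the ring $R$ is the generic compressed algebra
of \cite{FL,Iar}; any socle in degree $t-1$ is then forced by the other
data.

Here \emph{general} means in a nonempty Zariski open set. The properties
to be proved are open and defined over $\kk$, so in proofs we assume that
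$\kk$ is algebraically closed. Constants, including the bound implicit in
$t\gg0$, may depend on $\kk$, on $e$, and on constants fixed earlier, but
never on $t$, $c$, or the $s_l$.

\begin{ipg}\label{cycles}
Set $\Lambda^i=\bigwedge^iQ_1$, identify $\Lambda^e$ with $\kk$, and let
$\kappa$ be the differential of the Koszul complex $\Lambda\otimes Q$.
For $0\le i\le n$ and $d\ge1$ let $U_i(d)$ be the space of cycles in
$\Lambda^i\otimes Q_d$. It equals $\kappa(\Lambda^{i+1}\otimes Q_{d-1})$
and has dimension
\[
u_i(d)=\binom ni\frac{d\,h(d)}{d+i}\,.
\]
A \emph{point} is a nonzero element $x$ of $Q_1^*$. The value
$\sigma(x)$ of $\sigma\in U_i(d)$ lies in $E_i(x)=\bigwedge^i\ker x$, on
which the stabilizer of $x$ in $\GL(Q_1)$ acts irreducibly. These spaces
are the fibers of the bundle $E_i=\Omega^i(i)$ on $\PP^n$. One has
$U_i(d)=H^0(E_i(d))$, and $E_i(1)$ is globally generated.

For $\sigma\in U_i(d)$ and $\tau=\kappa\omega\in U_{n-i}(d')$ set
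\[
\la\sigma,\tau\ra=\sigma\wedge\omega\in Q_{d+d'-1}\,.
\]
As $\kappa(\sigma\wedge\omega)=\pm\sigma\wedge\tau$, this does not depend
on $\omega$, and at each point it is given, up to sign, by the perfect
pairing $E_i(x)\times E_{n-i}(x)\to E_n(x)\cong\kk$. The Leibniz rule also
yields $\la\kappa\omega',\tau\ra=\pm\omega'\wedge\tau$. The objects of
study are the bilinear forms
\[
\Phi_F^i\colon U_i(t)\times\bigoplus_l U_{n-i}(a_l)\longrightarrow\kk\,,
\qquad(\sigma,\tau)\longmapsto\sum_lF_l\la\sigma,\tau_l\ra\,.
\]
The dimension of the left kernel minus that of the right kernel is
\[
\textstyle b_i=u_i(t)-\sum_lu_{n-i}(a_l)\,.
\]
For $\theta$ fixed, a direct computation gives
\begin{equation}\label{asym}
u_i(t)-u_{n-i}(t-\theta)=\binom ni\Bigl(\theta+\frac{n-2i}{n}\Bigr)\hb(t)
+O(t^{n-2})\,.
\end{equation}
\end{ipg}

\begin{prp}\label{betti}
Assume that $\Phi^0_F$ has zero right kernel. For $0\le i\le n$ the
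numbers $\beta_{i+1,i+t}(R)$ and $\beta_{i,i+t}(R)$ are the dimensions of
the left and the right kernel of $\Phi^i_F$. For $d\ge t$ one has
$\beta_{e,e+d}(R)=\#\{l\mid s_l=d\}$. All other Betti numbers in positive
homological degree are zero.
\end{prp}

\begin{proof}
Let $M_l$ be the graded dual of $Q/\mfq^{a_l}$, placed in degrees
$t,\dots,s_l$; it is generated in degree $t$. The $Q$-linear map
$\mfq^t\to\bigoplus_lM_l$ given by $f\mapsto(F_l(f\cdot{-}))_l$ has kernel
$I_F$. By assumption it is surjective in degree $t$, so there is an exact
sequence
\[
\textstyle0\longrightarrow I_F\longrightarrow\mfq^t\longrightarrow
\bigoplus_lM_l\longrightarrow0\,.
\]
The $i$th Koszul homology of $\mfq^t$ is $U_i(t)$, in degree $i+t$. That
of $M_l$ is dual, by the exterior product, to the $(e-i)$th Koszul
homology of $Q/\mfq^{a_l}$. For $i=e$ it is therefore $\kk$, in degree
$e+s_l$. For $i\le n$ it lies in degree $i+t$ and is dual to
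\begin{equation}\label{dual}
(\Lambda^{e-i}\otimes Q_{a_l-1})/\kappa(\Lambda^{e-i+1}\otimes Q_{a_l-2})
\cong U_{n-i}(a_l)\,.
\end{equation}
The induced map in homology is given by $\Phi_F^i$, and the long exact
sequence yields the claim.
\end{proof}

\section{Spaces of cycles of small rank}

In this section fix $i$ and $d$, and set $\rho=\binom ni$, $U=U_i(d)$, and
$D=u_i(d)$. Let $T$ be a finite dimensional vector space. For a subspace
$Y\subseteq U\otimes T$ let $Y(x)$ be the space of its values at $x$. The
\emph{rank} of $Y$ is $\dim Y(x)$ for general $x$. We write $Y(-Z)$ for
the space of elements of $Y$ that vanish on a set $Z$.

\begin{lem}\label{stable}
If $Y\subseteq U\otimes T$ has rank $r$, then $\dim Y\le rD/\rho$. If
$T=\kk$, $0<r<\rho$, and $d\ge\rho n^2$, then
$\dim Y\le rD/\rho-\hb(d)/2n$.
\end{lem}

\begin{proof}
A basis of $T$ filters $Y$ with subquotients $Y_\nu\subseteq U$, whose
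ranks add up to at most $r$. We may thus assume $T=\kk$. The function
$f(Y)=\rk Y-\rho\dim Y/D$ satisfies $f(Y+Y')+f(Y\cap Y')\le f(Y)+f(Y')$.
Hence there is a unique largest subspace $Y_0$ on which $f$ is minimal,
and it is stable under $\GL(Q_1)$. It is zero or has rank $\rho$, so
$f(Y_0)\ge0$. This is the first inequality.

For the second, the subspaces of given dimension and rank at most $r$
form a closed $\GL(Q_1)$-stable subset of a Grassmannian. By Borel's
fixed point theorem we may assume that $Y$ is stable under the Borel
subgroup of a basis $x_0,\dots,x_n$ of $Q_1$; its rank may drop, but it
remains positive. Set $\bar Q=Q/(x_0)$. At points where $x_0$ does not
vanish, $E_i(x)$ maps isomorphically onto $\bigwedge^i\bar Q_1$. The
elements of the Borel subgroup that act trivially on $\bar Q_1$ permute
these points transitively, so the image $W$ of $Y(x)$ is independent of
$x$. It is Borel stable, hence spanned by the monomials indexed by a
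family of $r$ subsets of $\{1,\dots,n\}$ that is closed under lowering an
index.

Let $\nu_j$ be the number of these subsets that contain $j$. One has
$\nu_1\ge\nu_j$ for all $j$. If all were equal, the family would be
invariant under the transpositions $(1\,j)$, hence empty or complete.
Thus $n\nu_1\ge ir+1$ holds. Now $Y$ embeds in the kernel of
\[
\textstyle W\otimes Q_d\twoheadrightarrow W\otimes\bar Q_d
\xrightarrow{\ \kappa\ }\bigwedge^{i-1}\bar Q_1\otimes\bar Q_{d+1}\,.
\]
This map has rank at least $\nu_1\hb(d)$, as one sees by restricting to
subsets that contain $1$ and projecting to subsets that do not. Using
$nh(d)=(d+n)\hb(d)$ one gets
\[
\dim Y-\frac{rD}{\rho}\le\frac{\hb(d)}{n}
\Bigl(\frac{ir(n-i)}{d+i}-1\Bigr)\le-\frac{\hb(d)}{2n}\,.\qedhere
\]
\end{proof}

\begin{lem}\label{pole}
Let $\varphi$ be a rational homomorphism from $E_i(d)$ to a vector bundle
on $\PP^n$. If $\varphi$ is not regular, then the $\sigma\in U$ with
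$\varphi\sigma$ regular form a subspace of codimension at least
$\hb(d-1)$.
\end{lem}

\begin{proof}
The map has a pole along a prime divisor $f=0$. As $U_i(1)$ generates
$E_i(1)$, there is a $\sigma\in U_i(1)$ such that $\varphi(g\sigma)$ has a
pole for every $g\in Q_{d-1}$ not divisible by $f$. Finally, one has
$\dim(Q/f)_{d-1}\ge\hb(d-1)$.
\end{proof}

\begin{lem}\label{equality}
Let $q$ be a constant, $\dim T\le q$, and $d\gg0$. If
$Y\subseteq U\otimes T$ has rank $r$ and $\dim Y\ge rD/\rho-3qd^{3/2}$,
then $Y\subseteq U\otimes T_0$ holds for a subspace $T_0\subseteq T$ with
$\rho\dim T_0=r$.
\end{lem}

\begin{proof}
As $n\ge3$, one has $d^{3/2}=o(\hb(d))$. Lemma~\ref{stable} thus forces
each subquotient $Y_\nu$ to have rank $0$ or $\rho$, and these ranks to
add up to $r$. The projection of $Y$ to the $r/\rho$ coordinates with
$Y_\nu\ne0$ is injective, and its image has rank $r$ and codimension at
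most $3qd^{3/2}$. The other coordinates are therefore obtained from these
by a matrix of rational endomorphisms of $E_i$. It suffices to show that
each entry $\varphi$ is a scalar.

The entry maps a subspace of $U$ of codimension at most $3qd^{3/2}$ into
$U$, so it is regular by Lemma~\ref{pole}. After subtracting a scalar we
may assume $\det\varphi=0$. The ranks of the kernel and the image of
$\varphi$ on $U$ add up to at most $\rho$, and their dimensions add up to
$D$. By Lemma~\ref{stable} the image is zero.
\end{proof}

\section{Kernels of general pairings}

\begin{stp}\label{setup3}
Adopt \ref{setup} and fix $i$. Set $\rho=\binom ni$, $\Phi_F=\Phi_F^i$,
$\delta=t^{3/2}$, and
\[
\textstyle U=U_i(t)\,,\quad U'_l=U_{n-i}(a_l)\,,\quad U'=\bigoplus_lU'_l\,,
\quad D=\dim U\,,\quad D'=\dim U'\,.
\]
A subspace $X'\subseteq U'$ is \emph{split} if it is a sum of subspaces
$X'_l\subseteq U'_l$. Let $\ev_{x,l}\in\FF$ denote evaluation at the point
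$x$ in the $l$th summand. These elements span $\FF$.
\end{stp}

\begin{ipg}\label{tangent}
Let $B$ and $B'$ be bilinear forms on $Y\times Y'$, and let $K$ and $C$ be
the left and right kernels of $B$. For almost all $\varepsilon\in\kk$ one
has
\[
\rk(B+\varepsilon B')\ge\rk B+\rk(B'|_{K\times C})\,.
\]
Hence, if $B$ has the largest rank in a linear space of forms, then all
members of that space vanish on $K\times C$. For the restriction of a
general $\Phi_F$ to fixed subspaces this says that
$\la\sigma,\tau_l\ra=0$ holds for all $\sigma\in K$, $\tau\in C$, and $l$.
\end{ipg}

The next lemma is modeled on \cite[Sect.~3]{BC}. The additional point is
that the exchange argument applies to $F$ itself.

\begin{lem}\label{station}
Let $B_F$ be bilinear forms on $Y\times Y'$, linear in $F\in\FF$, with
left kernels $\cK(F)$. Let $\pi_x$ and $\epsilon_{x,l}$ be linear maps on
$Y$ that depend polynomially on the point $x$, and assume that
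$B_{\ev_{x,l}}(y,-)=0$ holds for $y\in\ker\epsilon_{x,l}$. There are
indices $l_1,\dots,l_m$, with $m$ at most the generic dimension of
$\pi_x\cK(F)$, such that with
\[
\textstyle\cK(F,Z)=\cK(F)\cap\bigcap_{\nu}\ker\epsilon_{z_\nu,l_\nu}
\quad\text{for}\quad Z=(z_1,\dots,z_m)
\]
the space $S(x)=\pi_x\cK(F,Z)$ is, for general $(F,Z,x)$, independent of
$F$ and $Z$.
\end{lem}

\begin{proof}
Append indices for as long as this lowers the generic dimension of
$\pi_x\cK(F,Z)$. When the process stops, one has for every $l$ and for
general $(F,Z,z,x)$ an equality
\[
\pi_x\cK(F,Z)=\pi_x\bigl(\cK(F,Z)\cap\ker\epsilon_{z,l}\bigr)\,.
\]
The right side is unchanged when $F$ is replaced by $F+\ev_{z,l}$ and,
for $l=l_\nu$, when $z$ and $z_\nu$ are interchanged. Both substitutions
are automorphisms of the parameter space. Thus the left side, as a
rational map to a Grassmannian, is independent of each $z_\nu$ and
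invariant under translation of $F$ by general $\ev_{z,l}$. Sums of
sufficiently many such elements are dense in $\FF$.
\end{proof}

The first application holds without assumptions on $t$.

\begin{prp}\label{allt}
For general $F$ the form $\Phi_F$ has zero right kernel, or its left
kernel has dimension at most $\rho(\rho-1)$.
\end{prp}

\begin{proof}
If the right kernel is nonzero, then the left kernel has rank less than
$\rho$ by \ref{tangent}. Apply Lemma~\ref{station} with $\pi_x$ and
$\epsilon_{x,l}$ equal to evaluation at $x$. The proper subspace $S(x)$ of
$E_i(x)$ depends only on $x$, so it is invariant under the stabilizer of
$x$ and hence zero. Thus $\cK(F,Z)=0$ holds, and this space has
codimension at most $\rho(\rho-1)$ in $\cK(F)$.
\end{proof}

In particular, general $\Phi^0_F$ and $\Phi_F^n$ have maximal rank. As
$b_0>0$, Proposition~\ref{betti} applies to general $F$.

For arbitrary subspaces the group action is lost, and the estimates of
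Section~2 replace it. Notice that $\Phi_F$ extends to a form on
$(U\otimes T)\times(U'\otimes T^*)$.

\begin{prp}\label{robust}
Let $q=\dim T$ be a constant, $t\gg0$, and $D'\ge D-\delta$. Let
$Y\subseteq U\otimes T$ be a subspace and $X'\subseteq U'$ a split
subspace. For general $F$ let $\cK$ be the left kernel of $\Phi_F$ on
$Y\times(X'\otimes T^*)$.
\begin{itemize}
\item[(a)] If $X'$ has codimension at most $2\delta$ and
$\dim\cK>(q\rho)^2$, then there is a subspace $T_0\ne0$ of $T$ with
$\dim Y\cap(U\otimes T_0)>\dim T_0\cdot\dim X'$. If, moreover, $T=\kk$,
then the right kernel is zero.
\item[(b)] If $X'$ has codimension at most $\delta$ and every subspace
$T_0\ne0$ of $T$ satisfies
$\dim Y\cap(U\otimes T_0)\le\dim T_0\cdot(\dim X'-q^2\rho^3)$, then
$\cK=0$.
\end{itemize}
\end{prp}

\begin{proof}
(a): Apply Lemma~\ref{station} with evaluation maps. As $\cK(F,Z)$ has
codimension at most $(q\rho)^2$ in $\cK$, the space
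$S(x)\subseteq E_i(x)\otimes T$ has dimension $r>0$. Fix a general $Z$ and
let $Y_1$ consist of the elements of $Y(-Z)$ with values in $S(x)$ for
general $x$. This space does not depend on $F$ and has rank $r$. The left
kernel of $\Phi_F$ on $Y_1\times(X'\otimes T^*)$ is $\cK(F,Z)$. By
\ref{tangent} each component of the right kernel $C$ takes values in
$S(x)^\perp$, so Lemma~\ref{stable} gives $\dim C\le(q-r/\rho)D'$. Hence
one has
\[
\dim Y_1>q\dim X'-\dim C\ge rD'/\rho-2q\delta\ge rD/\rho-3q\delta\,.
\]
Lemma~\ref{equality} yields $Y_1\subseteq U\otimes T_0$ and
$S(x)=E_i(x)\otimes T_0$. Now $C$ is contained in $X'\otimes T_0^\perp$,
and the first inequality in the display gives the claim. If $T=\kk$, then
$\cK$ has rank $\rho$, so the right kernel is zero by \ref{tangent}.

(b): Assume $\cK\ne0$. As long as $X'$ has codimension at most $2\delta$,
some $X'_l$ has rank $\rho$ by Lemma~\ref{stable}. By \ref{tangent} the
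$l$th components of the right kernel do not span
$E_{n-i}(x)\otimes T^*$ at a general point $x$. Replacing $X'_l$ by
$X'_l(-x)$ lowers the dimension of $X'\otimes T^*$ by $q\rho$ and that of
the right kernel by less, so the left kernel grows. After $(q\rho)^2$ such
steps, (a) contradicts the hypothesis.
\end{proof}

\begin{cor}\label{position}
For every constant $q$ there is a constant $N$ with the following
property for $t\gg0$ and $D'\ge D-\delta$. Let $X\subseteq U$ be a
subspace and $X'\subseteq U'$ a split subspace of codimension at most
$\delta$ with $\dim X\le\dim X'+q$. Let $\mu$ be a linear map on
$X\otimes T$, where $\dim T\le q$, whose restriction to $X\otimes w$ has
rank at least $N$ for every $w\ne0$ in $T$. If $K$ is the left kernel of a
general $\Phi_F$ on $X\times X'$, then $\mu$ is injective on $K\otimes T$.
\end{cor}

\begin{proof}
Take $N=q(q+q^2\rho^3)$ and $Y=\ker\mu$. For $T_0\ne0$ the space
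$Y\cap(U\otimes T_0)$ has dimension at most $\dim T_0\cdot\dim X-N$. Thus
\ref{robust}(b) applies, and it yields $Y\cap(K\otimes T)=0$.
\end{proof}

\section{Minimal graded free resolutions}

We keep Setup~\ref{setup3}. Corollary~\ref{position} is put to use through
the following form of the Schur complement.

\begin{lem}\label{schur}
Let $B$, $B_1$, and $B_2$ be bilinear forms on $U\times U'$. Let $X$ and
$X'$ be the kernels of $B$, and assume $B_1(X,X')=0$. For $\tau\in X'$
choose $\tau^\sharp\in U'$ with $B_1(-,\tau)=B(-,\tau^\sharp)$, and define
a form on $X\times X'$ by
\[
B^\circ(\sigma,\tau)=B_2(\sigma,\tau)-B_1(\sigma,\tau^\sharp)\,.
\]
For almost all $\varepsilon$ the form $B+\varepsilon B_1+\varepsilon^2B_2$
has rank at least $\rk B+\rk B^\circ$. If $B^\circ$ has zero right kernel,
then the left kernels of these forms tend to that of $B^\circ$ as
$\varepsilon\to0$.
\end{lem}

\begin{proof}
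Choose complements of $X$ and $X'$, and divide the rows indexed by $X$ and
the columns indexed by $X'$ by $\varepsilon$. At $\varepsilon=0$ the matrix
becomes $\left(\begin{smallmatrix}B&B_1\\B_1&B_2\end{smallmatrix}\right)$,
where the block $B$ is invertible and has Schur complement $B^\circ$. The
rank inequality follows. If $B^\circ$ has zero right kernel, then the left
kernels of the rescaled matrices vary continuously near $\varepsilon=0$,
and undoing the scaling multiplies their components outside $X$ by
$\varepsilon$.
\end{proof}

\begin{ipg}\label{curve}
Let $\Gamma\subset\PP^n$ be a rational normal curve with an affine
parameter, and let $\cP_m$ be the space of polynomials of degree at most
$m$ in that parameter. As $E_1|_\Gamma\cong\cO(-1)^n$, one has
\[
\textstyle E_j(d)|_\Gamma\cong W_j\otimes\cO(nd-j)\quad\text{with}\quad
W_j=\bigwedge^j\kk^n\,.
\]
On $\Gamma$ the pairing $\la-,-\ra$ is multiplication of polynomials
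combined with a perfect pairing $W_j\times W_{n-j}\to\kk$.

Fix a direct summand $\cO(-g)$ of the conormal bundle of $\Gamma$; one has
$g>0$. Projection onto it assigns to a section $\tau$ that vanishes on
$\Gamma$ a normal derivative $\partial\tau$, and one has
$\partial\la\sigma,\tau\ra=\la\sigma|_\Gamma,\partial\tau\ra$. The same
holds with the roles of the arguments exchanged. By Serre vanishing, the
maps
\begin{equation}\label{serre}
U_j(d)\longrightarrow W_j\otimes\cP_{nd-j}\qquad\text{and}\qquad
\partial\colon U_j(d)(-\Gamma)\longrightarrow W_j\otimes\cP_{nd-j-g}
\end{equation}
are surjective for all $j$ and all large $d$.
\end{ipg}

The second assertion of the next result is needed in Section~5.

\begin{prp}\label{flex}
Let $w$ and $p_0$ be constants. Assume $0<i<n$, $|b_i|\le w$, and
$(a_1,n)\ne(t,2i)$. For $t\gg0$ a general $\Phi_F$ has maximal rank.

Assume also $b_i\ge0$ and $a_1\ge t-1$. There are a subspace
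$X\subseteq U$ and a split subspace $X''\subseteq U'$, of codimension at
most $\delta$ and with $X''_1=U'_1$, such that $\dim X-\dim X''=b_i+p$
holds with $p\ge p_0$ bounded by a constant, and the following is true for
general $F$. The left kernel $K$ of $\Phi_F$ on $X\times X''$ has dimension
$b_i+p$, and every subspace of $K$ of dimension $b_i$ is a limit of left
kernels of forms $\Phi_{F'}$ of maximal rank with $F_1'=F_1$.
\end{prp}

\begin{proof}
We may assume $p_0>w+\rho^2$. We shall construct $X$ and split subspaces
$X''\subseteq X'$, of codimension at most $\delta$, with
$\dim X-\dim X'=b_i$ and with $p=\dim X'/X''\ge p_0$ bounded. By
\ref{robust}(a) a general $\Phi_F$ has zero right kernel on $X\times X''$,
so $\dim K=b_i+p$. We then produce forms $\Phi^\circ$ on $X\times X'$ that
agree with $\Phi_F$ on $X\times X''$ and induce any prescribed form on
$K\times X'/X''$. If the prescribed form has maximal rank, then so has
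$\Phi^\circ$, and for $b_i\ge0$ every subspace of $K$ of dimension $b_i$
occurs as its left kernel. Each $\Phi^\circ$ will be a form $\Phi_{F'}$ or
a limit of Schur complements of such forms, so Lemma~\ref{schur} and
semicontinuity finish the proof.

Let $N$ be the constant of \ref{position} for $q=\rho p_0+w$. Choose a
constant $a_0\ge\max\{N,2\}$ such that $n(a_0-1)\ge p_0+g$ holds and the
maps \eqref{serre} are surjective for $d\ge a_0$.

\smallskip\noindent
\emph{Case 1: One has $a_0\le a_l\le t-a_0$ for some $l$.} Set $m=nt-i$
and $m'=na_l-n+i$, so that $m-m'\ge a_0$. Choose a set $Z$ of $m'+1$ points
on the affine part of $\Gamma$ and a subset $Z_0$ of $p_0$ points. Let
$\ell_z\in\cP_{m'}$, for $z\in Z$, be the Lagrange interpolation
polynomials. Set $X=U(-Z)$, and obtain $X'$ from $U'$ by replacing $U'_l$
with $U'_l(-Z)=U'_l(-\Gamma)$. Both have codimension $\rho|Z|=O(t)$. For
$\tau\in X'$ set
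\[
\tilde\tau=\sum_{z\in Z_0}\ell_z\cdot(\partial\tau_l)(z)\ \in\
T=W_{n-i}\otimes\operatorname{span}\{\ell_z\mid z\in Z_0\}\,.
\]
The map $\tau\mapsto\tilde\tau$ is onto $T$ by \eqref{serre}. Let $X''$ be
its kernel, so that $p=\rho p_0$.

Consider three elements of the summand $Q^*_{s_l}$ of $\FF$. The first is
$G=\sum_{z\in Z}\ev_{z,l}$. The second is a functional $\Delta$ with
$\Delta(f)=\sum_{z\in Z_0}(\partial f)(z)$ for all $f$ that vanish on
$\Gamma$. The third is an arbitrary functional $L$ on $\cP_{m+m'}$,
composed with restriction to $\Gamma$. For $v\ne0$ in $\kk$ set
\[
B=\Phi_G\,,\qquad B_1=\Phi_{v\Delta+v^{-1}L}\,,\qquad B_2=\Phi_F\,.
\]
The kernels of $B$ are $X$ and $X'$. For $\sigma\in U$ and $\tau\in X'$ one
has
\[
\textstyle B_1(\sigma,\tau)
=v\sum_{z\in Z_0}\la\sigma(z),(\partial\tau_l)(z)\ra
=B(\sigma,v\hat\tau)\,,
\]
where $\hat\tau\in U'_l$ is any lift of $\tilde\tau$. Thus
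Lemma~\ref{schur} applies, with
\[
B^\circ(\sigma,\tau)=\Phi_F(\sigma,\tau)-L\la\sigma|_\Gamma,\tilde\tau\ra
-v^2\Delta\la\sigma,\hat\tau\ra\,.
\]
Let $\Phi^\circ$ be the value at $v=0$; it agrees with $\Phi_F$ on
$X\times X''$. For $\sigma\in X$ the restriction $\sigma|_\Gamma$ ranges
over all elements of $W_i\otimes\cP_m$ that vanish on $Z$. For $y\ne0$ in
$T$ the map $\sigma\mapsto\la\sigma|_\Gamma,y\ra$ therefore has rank at
least $m-m'\ge N$. By Corollary~\ref{position} the map
$K\otimes T\to\cP_{m+m'}$ is injective. As $L$ varies, $\Phi^\circ$ thus
induces every form on $K\times X'/X''$. If $a_1\ge t-1$, then $l\ne1$, so
the construction only rescales $F_1$, which does not affect left kernels.

\smallskip\noindent
\emph{Case 2: The summands $U'_l$ with $a_l<a_0$ have total dimension at
least $p_0$.} Choose a minimal collection of them of total dimension
$p\ge p_0$; this number is bounded. Set $X=U$ and $X'=U'$, and let $X''$ be
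the sum of the other summands. For a chosen index $l$ and $\tau\ne0$ in
$U'_l$, the kernel of $\la-,\tau\ra$ on $U$ has rank less than $\rho$. Its
codimension is at least $D/\rho$ by Lemma~\ref{stable}. By
Corollary~\ref{position}, applied with a larger constant $q$, the map
$K\otimes U_l'\to Q_{s_l}$ is injective. The space $K$ does not depend on
the chosen functionals $F_l$, and by varying them one obtains every form
on $K\times X'/X''$.

\smallskip
If neither case applies, then the summands with $a_l>t-a_0$ have total
dimension within $w+p_0$ of $D$. Each of them has dimension $(1+o(1))D$, so
$U'_1$ is the only one. As $0<i<n$, it follows from \eqref{asym} that
$a_1=t$ and $n=2i$ hold, which was excluded.
\end{proof}

\begin{prp}\label{square}
Assume $c=1$, $a_1=t$, $n=2i$, and $t\gg0$. If $i$ is odd or $\chr\kk=2$,
then $\Phi_F$ is alternating and has corank at most $1$ for general $F$.
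Otherwise it is symmetric, and it is nondegenerate for general $F$.
\end{prp}

\begin{proof}
The symmetry is that of the exterior product on $W_i$. Set $m=nt-i$.
Choose a set $Z$ of $m+1$ points on $\Gamma$, with Lagrange polynomials
$\ell_z$, and a subset $Z_0$ of $\rho^2$ points. Set
$X=U(-Z)=U(-\Gamma)$. The left and right kernels of a general $\Phi_F$ on
$X\times X$ are the same space $K$, so $\dim K\le\rho^2$ holds by
\ref{robust}(a).

For a functional $L$ on $\cP_{2m-g}$ choose $\Delta\in\FF$ with
$\Delta(f)=L(\partial f)$ for all $f$ that vanish on $\Gamma$. For
$\sigma\in X$ set $\varphi_z(\sigma)=L(\ell_z\partial\sigma)\in W_i$. Apply
Lemma~\ref{schur} to $B=\Phi_G$, $B_1=\Phi_\Delta$, and $B_2=\Phi_F$, where
\[
\textstyle G=\sum_{z\in Z_0}\ev_{z,1}+v^{-1}\sum_{z\in Z\setminus Z_0}\ev_{z,1}\,.
\]
For $\sigma\in U$ and $\tau\in X$ one has
$B_1(\sigma,\tau)=\sum_{z\in Z}\la\sigma(z),\varphi_z(\tau)\ra$, and
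likewise with the arguments exchanged. As $v\to0$ the Schur complement
thus tends to $\Phi_F-\Theta$, where
\[
\textstyle\Theta(\sigma,\tau)
=\sum_{z\in Z_0}\la\varphi_z(\sigma),\varphi_z(\tau)\ra\,.
\]
Apply Corollary~\ref{position} to
$T=W_i\otimes\operatorname{span}\{\ell_z\mid z\in Z_0\}$ and
$\mu(\sigma\otimes y)=\la\partial\sigma,y\ra$. For $y\ne0$ this map has
rank at least $m-g+1$ on $X\otimes y$. Hence $\mu$ is injective on
$K\otimes T$, which means that $(\varphi_z)_{z\in Z_0}$ can be any linear
map $K\to W_i^{Z_0}$. Choose it such that $\Theta$ is nondegenerate on $K$
or, in the alternating case, has corank at most $1$ on $K$. After
rescaling $L$, the form $\Phi_F-\Theta$ has at most this corank on $X$ by
\ref{tangent}. Now Lemma~\ref{schur} and semicontinuity apply.
\end{proof}

\begin{thm}\label{maxrank}
For $t\gg0$ and general $F$ each form $\Phi^i_F$ has maximal rank, with one
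exception. If $c=1$, $s=2t-1$, $n=2i$, the number $u_i(t)$ is odd, and $i$
is odd or $\chr\kk=2$, then $\Phi^i_F$ has corank $1$.
\end{thm}

\begin{proof}
Assume first $a_1=t$ and $n=2i$. For $c=1$ apply
Proposition~\ref{square}. For $c\ge2$ that result shows that the left
kernel on $U\times U'_1$ is spanned by one element $\sigma$. If
$\sigma\ne0$, then $\la\sigma,U_2'\ra\ne0$, so for general $F_2$ the left
kernel of $\Phi_F^i$ is zero.

In the remaining cases assume that a general $\Phi^i_F$ does not have
maximal rank. Proposition~\ref{allt} yields $0<i<n$ and $b_i<\rho^2$. Next,
\ref{robust}(b) with $T=\kk$ yields $b_i>-\rho^3$. This contradicts
Proposition~\ref{flex}.
\end{proof}

\section{Products in the Tor algebra}

\begin{stp}
Adopt \ref{setup} with $t\ge3e$ and $F$ general. Let
$\sfA=\Tor^Q(R,\kk)=H(\Lambda\otimes R)$, and call $d-j$ the \emph{strand}
of $\sfA_{j,d}$. Set $\lambda_j=\beta_{j,j+t-1}(R)$ and
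$\beta(z)=\sum_{j\ge1}(\dim\sfA_j)z^{j+1}$. Let $r_j$ be the rank of the
pairing $\sfA_j\times\sfA_{e-j}\to\sfA_{e,e+s}$ and set
$r=r_1+\dots+r_n$. The next proof shows that this pairing is zero unless
its target has dimension $1$.
\end{stp}

The degree argument for formality below is standard; compare \cite{BCLP}.

\begin{prp}\label{poincare}
One has $\sfA=\sfP\ltimes\sfV$, where $\sfP$ is a Poincar\'e duality algebra
of dimension $r+2$ and $\sfP_{\ge1}\sfV=0$. If $s\le2t-3$, then $r=0$. The
ring $R$ is Golod if and only if $r=0$, and its Poincar\'e series is
\[
P^R_\kk(z)=\frac{(1+z)^e}{1-\beta(z)+z^{e+1}(1+z)\vartheta(z)}
\quad\text{with}\quad
\vartheta(z)=\begin{cases}0&\text{if }r=0\\
(1+z^{e/2+1})^{-1}&\text{if }r=1\\1&\text{if }r\ge2\,.\end{cases}
\]
\end{prp}

\begin{proof}
As $t\ge3e$, one has $2h(t-2)\ge h(t)$, so at most one $s_l$ is $2t-2$ or
larger. By Proposition~\ref{betti}, elements of positive degree lie in the
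strands $t-1$ and $t$, or in $\sfA_e$ in a strand $s_l$. Their products lie
in strands at least $2t-2$. They are thus zero if $s\le2t-3$, and otherwise
they are multiples of a generator $\mathsf g$ of $\sfA_{e,e+s}$. If $r>0$,
then multiplication is a bilinear form of rank $r$ on a graded complement
$\bar\sfA$ of $\kk\mathsf g$ in $\sfA_{\ge1}$. Let $\sfV$ be its radical,
and let $\sfP$ be spanned by $1$, $\mathsf g$, and a graded complement of
$\sfV$ in $\bar\sfA$. If $r=0$, let $\sfP$ be spanned by $1$ and a nonzero
homogeneous element of $\sfA_1$.

Equip $\sfA$ with a minimal $A_\infty$-structure that models the augmented
bigraded algebra $\Lambda\otimes R$; see \cite{Kad}. For $\nu\ge3$ the
$\nu$-ary operation on elements of positive degree takes values in strands
at least $\nu(t-1)-(\nu-2)>2t-1$, so it is zero. Hence
$\Tor^{\Lambda\otimes R}(\kk,\kk)$ and $\Tor^\sfA(\kk,\kk)$ have the same
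Hilbert series $P^\sfA_\kk$ in total homological degree. The acyclic closure
of $\kk$ over $R$ is a minimal resolution, obtained by adjoining variables
to $\Lambda\otimes R$; see \cite[Sect.~6.3]{Avr}. It follows that
$P_\kk^R=(1+z)^eP_\kk^\sfA$ holds.

If $r=0$, then $1/P_\kk^\sfA=1-\beta(z)$, and $R$ is Golod. Conversely,
Golod rings have trivial products. If $r\ge2$, then $\bar\sfA$ contains a
homogeneous element of square zero outside the radical. In a basis that
starts with this element, the single relation of the quadratic dual of
$\sfA$ has a leading monomial $xy$ with $x\ne y$. That algebra is therefore
Koszul of global dimension $2$, with Koszul dual $\sfA$; see
\cite[Ch.~4]{PP}. Thus one has
$1/P^\sfA_\kk=1-(\beta(z)-z^{e+1})+z^{e+2}$. If $r=1$, then $\sfA$ is the
fiber product of $\kk\ltimes\sfV$ and $\kk[v]/(v^3)$, with $v$ of degree
$j=e/2$. This gives
\[
\frac1{P_\kk^\sfA}=\frac{1-z^{3j+2}}{1+z^{j+1}}
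-\bigl(\beta(z)-z^{j+1}-z^{e+1}\bigr)\,,
\]
which simplifies to the asserted denominator.
\end{proof}

\begin{prp}\label{odd}
If $s=2t-1$, then $r=2(\lambda_1+\dots+\lambda_n)$.
\end{prp}

\begin{proof}
A nonzero product has one factor in strand $t-1$ and one in strand $t$. A
nonzero class in $\sfA_{j,j+t-1}$, with $j\le n$, is represented by an
element $\omega\in\Lambda^j\otimes Q_{t-1}$ that is not a boundary. By the
proof of \ref{betti}, the module $M_1$ is a summand of $R_{\ge t}$. As
$a_1=t$, the duality \eqref{dual} provides a cycle in
$\Lambda^{e-j}\otimes(M_1)_t$ whose product with $\omega$ is nonzero. Thus
the strand $t-1$ pairs injectively with the strand $t$.
\end{proof}

\begin{ipg}\label{border}
For the rest of the section assume $s=2t-2$, so that $a_1=t-1$. Only the
strand $t-1$ contributes to products. Let $j+\hat\jmath=e$ with
$1\le j\le n$. The differential $\kappa$ identifies $\sfA_{j,j+t-1}$ with
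the left kernel of $\Phi^{j-1}_F$, and the product becomes
\[
\kappa\omega\cdot\kappa\hat\omega=F_1(\omega\wedge\hat\omega)
\quad\text{for}\quad\omega\in\Lambda^j\otimes Q_{t-1}
\quad\text{and}\quad\hat\omega\in\Lambda^{\hat\jmath}\otimes Q_{t-1}\,.
\]
By \ref{cycles} this product is well defined on the larger kernels that are
cut out by $F_1$ alone.

More generally, take a subspace $X\subseteq U_{j-1}(t)$ and a split subspace
$X'\subseteq\bigoplus_lU_{\hat\jmath}(a_l)$ that contains the first summand.
Let $K$ be the left kernel of $\Phi^{j-1}_F$ on $X\times X'$. Let $\hat X$,
$\hat X'$, and $\hat K$ be data of the same kind for $\hat\jmath$. Write
$\Rad\subseteq K$ and $\widehat{\Rad}\subseteq\hat K$ for the two kernels of
the product on $K\times\hat K$.
\end{ipg}

\begin{lem}\label{radical}
Set $\gamma=4^e$. For general $F$ the following hold.
\begin{itemize}
\item[(a)] If $X$, $X'$, $\hat X$, and $\hat X'$ are the full spaces, then
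$\dim\Rad\le\gamma$ or $\widehat{\Rad}=0$.
\item[(b)] Assume $j=\hat\jmath$, $X=\hat X$, and $X'=\hat X'$. If $X$ and
$X'$ have codimension at most $\delta$, the numbers $b_{j-1}$ and
$\dim X-\dim X'$ are at most a fixed constant, and $t\gg0$, then
$\dim\Rad\le\gamma$.
\end{itemize}
\end{lem}

\begin{proof}
Consider the following form, which is linear in $F$. It pairs
$\kappa^{-1}(X)\oplus\bigoplus_{l\ge2}\hat X'_l$ with
$\kappa^{-1}(\hat X)\oplus\bigoplus_{l\ge2}X'_l$.
\[
\Psi_F\bigl((\omega,\eta),(\hat\omega,\hat\eta)\bigr)
=F_1(\omega\wedge\hat\omega)+\sum_{l\ge2}
F_l\bigl(\la\kappa\omega,\hat\eta_l\ra+\la\kappa\hat\omega,\eta_l\ra\bigr)\,.
\]
We claim that $(\omega,\eta)\mapsto\kappa\omega$ maps its left kernel
$\cK(F)$ onto $\Rad$. Testing an element of $\cK(F)$ against cycles
$\hat\omega$ and against all $\hat\eta$ gives $\kappa\omega\in K$, and
testing against $\kappa^{-1}(\hat K)$ gives $\kappa\omega\in\Rad$.
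Conversely, let $\kappa\omega\in\Rad$. The functional $F_1(\omega\wedge-)$
on $\kappa^{-1}(\hat X)$ vanishes on $\kappa^{-1}(\hat K)$, so it equals
$-\sum_{l\ge1}F_l\la\kappa(-),\eta_l\ra$ for some $\eta\in\hat X'$. The
first term is $\pm F_1(\eta_1\wedge-)$, and it is absorbed by adding the
cycle $\pm\eta_1$ to $\omega$. This proves the claim. Likewise, the right
kernel maps onto $\widehat{\Rad}$. By \ref{tangent}, elements of the two
kernels satisfy
\begin{equation}\label{wedge}
\omega\wedge\hat\omega=0\,.
\end{equation}

Apply Lemma~\ref{station} with $\pi_x(\omega,\eta)=\omega(x)$ and
$\epsilon_{x,l}(\omega,\eta)=(\omega(x),\eta_l(x))$, where the second entry
is omitted for $l=1$. One gets subspaces $S(x)\subseteq\Lambda^j$ that do
not depend on $F$, and $\cK(F,Z)$ has codimension at most $\gamma$ in
$\cK(F)$. Assume $\dim\Rad>\gamma$. Some element of $\cK(F,Z)$ then has
$\kappa\omega\ne0$, so $S(x)$ is not contained in $E_j(x)$.

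(a): The space $S(x)$ is invariant under the stabilizer of $x$. The
invariant subspaces of $\Lambda^j$ are $0$, $E_j(x)$, and $\Lambda^j$, so
$S(x)=\Lambda^j$ holds. Now \eqref{wedge} yields $\widehat{\Rad}=0$.

(b): The two kernels of $\Psi_F$ agree up to the sign of $\eta$. By
\eqref{wedge} the space $S(x)$ is isotropic, so its dimension is at most
$\frac12\binom ej=\dim E_{j-1}(x)$. Let $X_S$ consist of the elements
$\kappa\omega\in X$ with $\omega(x)\in S(x)$ for general $x$. This space is
independent of $F$, and $X_S\cap K\ne0$.

If $S(x)$ does not map onto $E_{j-1}(x)$, then $X_S$ has codimension at
least $u_{j-1}(t)/\binom n{j-1}$ in $U_{j-1}(t)$ by Lemma~\ref{stable}.
Otherwise $S$ defines a rational splitting of
\[
0\longrightarrow E_j\longrightarrow\Lambda^j\otimes\cO
\longrightarrow E_{j-1}(1)\longrightarrow0\,.
\]
It is not regular, as $E_j$ has negative degree and thus is not a summand
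of a trivial bundle. So $X_S$ has codimension at least $\hb(t-1)$ by
Lemma~\ref{pole}. In either case the codimension of $X_S$ in $X$ tends to
infinity with $t$. Corollary~\ref{position}, applied to $X\to X/X_S$, gives
$X_S\cap K=0$, a contradiction.
\end{proof}

\begin{prp}\label{even}
Assume $s=2t-2$. For $1\le j\le n$ one has
\[
\min\{\lambda_j,\lambda_{e-j}\}-\gamma\le r_j\le\min\{\lambda_j,\lambda_{e-j}\}\,,
\]
with equality on the right if $|\lambda_j-\lambda_{e-j}|>\gamma$.

Assume further $e=2j$, $0<b_{j-1}\le\gamma+1$, and $t\gg0$. If $j$ is odd or
$\chr\kk=2$, then $r_j=2\lfloor b_{j-1}/2\rfloor$ holds, and otherwise one
has $r_j=b_{j-1}$.
\end{prp}

\begin{proof}
One has $r_j=\lambda_j-\dim\Rad=\lambda_{e-j}-\dim\widehat{\Rad}$, so the
first assertion follows from \ref{radical}(a) and symmetry.

For $e=2j$ the product is alternating if $j$ is odd or $\chr\kk=2$, and
symmetric otherwise. Theorem~\ref{maxrank} gives $\lambda_j=b_{j-1}$, so the
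asserted values are upper bounds. Apply Proposition~\ref{flex} with $i=j-1$
and $p_0=\gamma$. By \ref{radical}(b) the product has rank at least
$b_{j-1}$ on the resulting space $K$. Hence $K$ has a subspace of dimension
$b_{j-1}$ on which the product has the asserted rank. This subspace is a
limit of left kernels of forms $\Phi^{j-1}_{F'}$ of maximal rank with
$F'_1=F_1$. All these spaces lie in the kernel cut out by $F_1$, and the
product on that kernel depends only on $F_1$. Semicontinuity finishes the
proof.
\end{proof}

\section{The main theorem}

\begin{thm}\label{main}
Let $\kk$ be an infinite field and $e=n+1\ge4$. There is an integer $t_0$
such that the following hold for all $t\ge t_0$, all $c$ and
$s=s_1\ge\dots\ge s_c$ as in \ref{setup}, and $R=Q/I_F$ with $F$ general.
\begin{itemize}
\item[(a)] The Betti numbers of $R$ in positive homological degree that can
be nonzero are $\beta_{e,e+d}=\#\{l\mid s_l=d\}$ for $d\ge t$ and
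\[
\beta_{i+1,i+t}=\max\{b_i,0\}\quad\text{and}\quad
\beta_{i,i+t}=\max\{-b_i,0\}\quad\text{for } 0\le i\le n\,.
\]
The only exception is when $c=1$, $s=2t-1$, $n=2i$, the number $u_i(t)$ is
odd, and $i$ is odd or $\chr\kk=2$; then both numbers equal $1$.
\item[(b)] The algebra $\Tor^Q(R,\kk)$ is a trivial extension
$\sfP\ltimes\sfV$ of a Poincar\'e duality algebra $\sfP$ of dimension $r+2$.
The Poincar\'e series of $R$ is given by Proposition~\ref{poincare}, and $R$
is Golod if and only if $r=0$.
\item[(c)] If $s\le2t-3$, then $r=0$.
\item[(d)] If $s=2t-1$, then $r=2\sum_{j=1}^n\beta_{j,j+t-1}\ge2$.
\item[(e)] If $s=2t-2$, then $r$ is estimated in Proposition~\ref{even}.
With $b=b_{\lceil e/2\rceil-1}$ one has $r=0$ if $b\le0$ and $r\ge2$ if
$b\ge2$. If $b=1$, then $r\ge2$ holds for odd $e$; one has $r=1$ if $4$
divides $e$ and $\chr\kk\ne2$; and $r=0$ in the remaining cases.
\end{itemize}
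\end{thm}

\begin{proof}
Part (a) follows from \ref{betti} and \ref{maxrank}. Parts (b) and (c) are
\ref{poincare}, and (d) follows from \ref{odd}, as $\lambda_1=b_0>0$.

For (e), notice that $\lambda_{j+1}\ne0$ implies $\lambda_j\ge2$. Indeed, a
linear syzygy is a relation among elements of a free module, so it involves
at least two of them. If $b\le0$, then $\lambda_j=0$ thus holds for all
$j\ge e/2$, and $r=0$. Now assume $b>0$.

Let $e=2j$. If $b\ge\gamma+2$, then Proposition~\ref{even} gives $r_j\ge2$,
and for smaller $b$ it gives the exact value of $r_j$. If $b=1$, then
$\lambda_{j+1}=0$ holds, so $r=r_j$. This proves (e) for even $e$.

Let $e=2j+1$. As $r_j=r_{j+1}$, it suffices to prove $r_j>0$. For $b>\gamma$
this follows from \ref{even}, so assume $b\le\gamma$. One has
$u_{\nu-1}(t)+u_\nu(t-1)=\binom e\nu h(t-1)$, and the right side is the same
for $\nu=j$ and $\nu=j+1$. Hence
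\[
y=u_{j-1}(t)-u_{j+1}(t-1)=u_j(t)-u_j(t-1)\,,
\]
and $y$ tends to infinity with $t$. One has
$b=y-\sum_{l\ge2}u_j(a_l)$ and $b_{j-1}=y-\sum_{l\ge2}u_{j+1}(a_l)$. Since
$u_{j+1}(a)\le\frac{j}{j+1}u_j(a)$ holds for all $a$, it follows that
\[
\lambda_j-\lambda_{j+1}=b_{j-1}-b\ge(y-b)/(j+1)>\gamma\,.
\]
Proposition~\ref{even} now gives $r_j=b>0$.
\end{proof}

As $s\le 2t-1$, the theorem covers all socle degrees $s\ge2t_0$.

\begin{cor}
Fix $\kk$ and $e\ge4$. For $s\gg0$ and every $c$ with $2\le c<h(s)$, the
minimal free resolution of a generic level quotient of $Q$ of type $c$ and
socle degree $s$ has no ghost terms.
\end{cor}

\begin{proof}
Take $s_1=\dots=s_c=s$ and let $t$ be the least integer with
$c\,h(s-t)<h(t)$. Then $b_n=h(t-1)-c\,h(s-t+1)\le0$ holds, so $R$ is level,
and \ref{main}(a) applies.
\end{proof}

\section{Generic behavior}

Some information persists below the bound $t_0$.

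\begin{cor}
For every $t\ge2$ and general $F$, the numbers $\beta_{i+1,i+t}(R)$ and
$\beta_{i,i+t}(R)$ exceed $\max\{b_i,0\}$ and $\max\{-b_i,0\}$, respectively,
by less than $\binom ni^2$.
\end{cor}

\begin{proof}
The excess is the smaller of the two Betti numbers. Apply \ref{betti} and
\ref{allt}.
\end{proof}

We end with the case closest to \cite{CV}.

\begin{exa}\label{four}
Let $e=4$, $\chr\kk\ne2$, and $t\ge t_0$. Consider rings of type $2$ with
socle degrees $2t-2$ and $t+a-1$, where $a\ge1$ and
$\binom{a+2}3<(t+1)^2$. One has
\begin{align*}
b_0&=(t+1)^2-\tfrac16a(a+1)(a+2)\,,&
b_1&=2t(t+2)-\tfrac12a(a+1)(a+3)\,,\\
b_2&=(t+1)^2-\tfrac12a(a+2)(a+3)\,,&
b_3&=-\tfrac16(a+1)(a+2)(a+3)\,.
\end{align*}
By Theorem~\ref{main} the generic ring is Golod if and only if
\[
a(a+1)(a+3)\ge4t(t+2)\,.
\]
For $e=3$ the number $b_1$ is $2t+1-a(a+2)$, whose sign gives the threshold
found in \cite[Sect.~8]{CV}.

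In embedding dimension $4$ there is a further stage in the passage from
Gorenstein to Golod. For $a$ between roughly $(2t^2)^{1/3}$ and
$(4t^2)^{1/3}$ one has $b_2\le0<b_1$. The generic ring is then not Golod,
and yet $\sfA_1\cdot\sfA_{\ge1}=0$ holds: all of its nonzero products lie in
$\sfA_2\cdot\sfA_2$.
\end{exa}

\end{document}
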